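# A sharp criterion for almost sure limit theorems on Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit series test for the almost sure limit theorem (ASLT) for sequences in a finite sum of Wiener chaoses, with arbitrary limit law and general weights. It is the weakest possible sufficient condition that depends only on the laws of the blocks over which the total weight doubles. As a consequence, the first hypothesis of the Azmoodeh–Nourdin theorem can be deleted. The second can be replaced by the condition that the logarithmic average of the squares has variance $o((\log\log\log n)^{-2q})$, and this fails with $O$ in place of $o$. We also find the critical weights for long-memory Hermite variations.

## 1. Introduction

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. We write $I_q$ for multiple integrals, $D$ for the Malliavin derivative, and $\mathcal P_q$ for the sum of the chaoses of orders $0,\dots,q$. Hilbert norms are denoted by $|\cdot|$ and $L^s(\mathbb P)$ norms by $\|\cdot\|_s$.

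Throughout, $q\ge1$, $G_k\in\mathcal P_q$, and $G_k$ converges in law to $\mu$. The weights $w_k>0$ satisfy $W_n=\sum_{k\le n}w_k\to\infty$ and $w_n/W_n\to0$. Put
$$L_n=\frac1{W_n}\sum_{k\le n}w_k\delta_{G_k},\qquad Q_n=\frac1{W_n}\sum_{k\le n}w_kG_k^2,\qquad V_n=\operatorname{Var}Q_n .$$
The **ASLT** is the statement that $L_n\Rightarrow\mu$ almost surely. The classical case has logarithmic weights $w_k=1/k$.

### Previous results

Bercu, Nourdin and Taqqu [BNT] gave sufficient conditions for Gaussian limits. Azmoodeh and Nourdin [AN] extended their fixed-chaos theorem as follows. Suppose $w_k=1/k$ and $G_k=I_q(g_k)$, and let $\phi_k,\phi_\infty$ be the characteristic functions of $G_k,\mu$. Then the ASLT holds if
$$\sup_{|t|\le r}\sum_{n\ge2}\frac1{n\log^3n}\Big|\sum_{k\le n}\frac{\phi_k(t)-\phi_\infty(t)}k\Big|^2<\infty\quad\text{for all }r>0,\tag{B1}$$
$$\sum_{n\ge2}\frac{V_n}{n\log n}<\infty.\tag{B2}$$
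If $V_n\asymp(\log\log n)^{-b}$, then (B2) requires $b>1$. Both papers use the criterion of Ibragimov and Lifshits [IL].

To my knowledge, [AN] is still the best general chaos criterion for non-Gaussian limits. The later work [MRZ] goes in a different direction: Gaussian limits for integral functionals with infinite chaos expansions. For sums of i.i.d. variables, Hörmann [H] studied weights close to the Cesàro weights.

### New results

A **$p$-test** is a tensor $h=h_1\otimes\dots\otimes h_d$ with
$$d\ge1,\qquad h_i\in\mathfrak H^{\otimes r_i},\qquad r_i\ge1,\qquad r=\textstyle\sum_i r_i\le q,\qquad |h_i|^2\le p.$$
Write $D_hG=\langle D^rG,h\rangle$. For symmetric $g$ one has $\|D_hI_q(g)\|_2=q!\,|g\otimes_rh|/\sqrt{(q-r)!}$. Define
$$\Theta_n(p)=\sup_{p\text{-tests }h}\ \frac1{W_n}\sum_{k\le n}w_k\big(1\wedge\|D_hG_k\|_2\big),\qquad \kappa_n(\delta)=\sup\{p\ge0:\Theta_n(p)\le\delta\}.$$
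These are deterministic functions of the kernels.

Fix integers $0=n_0<n_1<\cdots$ with $W_{n_{j+1}}/W_{n_j}\to2$. For logarithmic weights one can take $n_j=2^{2^j}$. Put $B_j=(n_{j-1},n_j]$. The **block laws** are the laws of the vectors $(G_k)_{k\in B_j}$.

**Theorem 1.** *The following are equivalent.*

- **(a)** $\sum_n\frac{w_n}{W_n}e^{-\kappa_n(\delta)}<\infty$ *for every $\delta>0$.*
- **(b)** $\sum_n\frac{w_n}{W_n}\mathbb P(|L_nf-\mu f|>\varepsilon)<\infty$ *for every $\varepsilon>0$ and every bounded Lipschitz $f$.*
- **(c)** *The same holds for the functions $f_M(x)=x^2\wedge M^2$, $M>0$.*
- **(d)** *Every sequence with the same block laws as $(G_k)$, and in particular $(G_k)$ itself, satisfies the ASLT.*
- **(e)** *The sequence with the same block laws and independent blocks satisfies the ASLT.*

**Theorem 2.**

1. *$L_n\Rightarrow\mu$ in probability if and only if $V_n\to0$.*
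2. *Condition (a), and hence the ASLT, holds if*
$$\sum_n\frac{w_n}{W_n}\mathbb P(|Q_n-\mathbb EQ_n|>\varepsilon)<\infty\quad\text{for all }\varepsilon>0.\tag{1}$$
*Condition (1) holds if $\sum_n\frac{w_n}{W_n}\exp(-\varepsilon V_n^{-1/(2q)})<\infty$ for all $\varepsilon>0$, and in particular if*
$$V_n=o\big((\log\log W_n)^{-2q}\big).$$
3. *For logarithmic weights and every $q\ge1$, there is an identically distributed sequence in the $q$th chaos with $V_n=O((\log\log\log n)^{-2q})$ for which the ASLT fails.*

By Chebyshev's inequality, (B2) implies (1). So Theorem 2 contains the theorem of [AN], removes (B1), and replaces (B2) by an optimal rate. It also covers general weights and sums of chaoses, where the covariances of the squares can be negative.

In a fixed chaos there is a simple pairwise test, and (a) is necessary under weak dependence.

**Theorem 3.** *Let $G_k=I_q(g_k)$ and $\Gamma_{kl}=\operatorname{Cov}(G_k^2,G_l^2)\ge0$.*

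1. *Put $\lambda_n=\max_{k\le n}W_n^{-1}\sum_{l\le n}w_l\Gamma_{kl}^{1/(2q)}$. If $\sum_n\frac{w_n}{W_n}e^{-\varepsilon/\lambda_n}<\infty$ for all $\varepsilon>0$, then (a) holds.*
2. *Put $s_{ij}=\max_{k\in B_i,\,l\in B_j}\Gamma_{kl}^{1/2}$. If $\sum_i\sum_{j\ge i+m}s_{ij}<\infty$ for some $m\ge1$, then the ASLT holds if and only if (a) holds.*

**Corollary 4.** *Let $(Y_j)$ be a stationary standard Gaussian sequence whose covariance $\rho$ is positive and regularly varying with index $-a$, where $0<a<1/q$. Let $G_k=\sigma_k^{-1}\sum_{j\le k}H_q(Y_j)$, where $H_q$ is the Hermite polynomial and $\sigma_k$ normalizes the variance to one. The ASLT, with the Hermite law as limit, holds whenever*
$$\max_{k\le n}kw_k=o(W_n/\log\log W_n).\tag{2}$$
*If $w_k=k^{-1}\exp\big(\log k/(\log\log k)^\beta\big)$ for large $k$, the ASLT holds for $\beta>1$ and fails for $\beta=1$.*

The application in [AN] is the case of fractional Gaussian noise with $w_k=1/k$.

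**Scope.** Without some restriction on the dependence between blocks, (a) is not necessary. Indeed, Section 6 shows that the block laws do not determine whether the ASLT holds.

**A remark on [AN].** The proof there bounds $|\operatorname{Cov}(e^{itG_k},e^{itG_l})|$ by $c|t|\Gamma_{kl}$. For an asymptotically Gaussian pair with small correlation $\varrho$, these quantities have orders $\varrho$ and $\varrho^2$, so that bound needs a square root. We do not use it, and Theorem 2 confirms their statement.

**Sources of ideas.** The block formulation follows Prokhorov's criterion for the strong law. Product tests come from Latała's moment estimates [La] and are related to the directional influences of [HMP]. Lemma 7 is Nikishin's exhaustion argument. The Gaussian smoothing in Lemma 8 is inspired by Aden-Ali's proof [A] of Latała's estimates. Here it must be adapted to the non-convex truncation in $\Theta_n$.

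## 2. Two dimension-free estimates

In Sections 2–4, the constants $C,c>0$ depend only on $q$. We use two groups of standard facts.

**(F1)** Hypercontractivity and the Paley–Zygmund inequality give the following [J]. For a Gaussian polynomial $F$ of degree at most $m$,
$$\|F\|_s\le C_{m,s}\|F\|_1,\qquad \mathbb P(|F|\ge\tfrac12\|F\|_2)\ge c_m,\qquad \mathbb P(|F|>t\|F\|_2)\le C_me^{-c_mt^{2/m}}.$$

**(F2)** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$. Talagrand's inequality [T] says that any law $\nu$ can be coupled with $\gamma$ with mean squared distance at most $2\operatorname{Ent}(\nu|\gamma)$. Moreover, $\gamma(B)\,\gamma\{\operatorname{dist}(\cdot,B)\ge t\}\le e^{-t^2/4}$ for Borel sets $B$ [Le].

By (F1), a tight sequence in $\mathcal P_q$ is bounded in $L^2$. Our theorems are invariant under scaling, so we assume $\|G_k\|_2\le1$.

Consider a finite family $(G_k)$ in the unit ball of $\mathcal P_q$ and a probability vector $(\pi_k)$. Define $L,Q,\Theta,\kappa$ as above, with $\pi_k$ in place of $w_k/W_n$. Put $\bar Lf=Lf-\mathbb ELf$. Scaling the tests gives
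$$\Theta(p)\le\Theta(ap)\le a^{q/2}\Theta(p)\qquad(a\ge1).\tag{3}$$

**Proposition 5.** *For every $\varepsilon\in(0,1)$ there is $\delta=\delta(\varepsilon,q)>0$ with the following property. If $p\ge1$ and $\Theta(p)\le\delta$, then $\mathbb P(|\bar Lf|>\varepsilon)\le e^{-p}$ for every 1-Lipschitz $f:\mathbb R\to[0,1]$.*

**Proposition 6.** *For every $\delta>0$ there are $\varepsilon>0$ and a finite set $\mathcal M\subset(0,\infty)$, depending only on $\delta$ and $q$, with the following property. Suppose $p\ge1$ and*
$$\mathbb P(|\bar Lf|\ge\varepsilon)<\varepsilon e^{-p}\tag{4}$$
*holds either for all $f=f_M$ with $M\in\mathcal M$, or for $f(x)=x^2$. Then $\Theta(p)\le\delta$.*

It suffices to prove both propositions for $\mathfrak H=\mathbb R^N$. To see this, let $G_k^N$ be the conditional expectation of $G_k$ given the first $N$ Gaussian coordinates. For a test $h$ supported on those coordinates, $D_hG_k^N$ is the conditional expectation of $D_hG_k$. Hence $\Theta^N(p)\le\Theta(p)$. Projecting the factors of a general test shows that $\Theta^N(p)\to\Theta(p)$. Finally, $\bar L^Nf\to\bar Lf$ in probability, so the portmanteau theorem gives the reduction.

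In Sections 3 and 4, therefore, $X$ is a standard Gaussian vector in $\mathfrak H=\mathbb R^N$ and the $G_k$ are ordinary polynomials.

## 3. Proof of Proposition 5

**Lemma 7.** *Let $T_k:E\to K$ be linear maps between Euclidean spaces, with $\sum_k\pi_k(1\wedge|T_kv|)\le\theta$ for all $|v|\le1$. For each $\eta\in(0,1]$ there is a set $S$ of indices such that*
$$\pi(S^c)\le4\theta/\eta,\qquad \sup_{|v|\le1}\sum_{k\in S}\pi_k|T_kv|\le2\eta.$$

*Proof.* Call a nonempty set $B$ bad if there is $|v_B|\le1$ with $\pi(B)|T_kv_B|^2\ge\eta^2$ for all $k\in B$. Take a maximal disjoint family of bad sets, and let $S$ be the complement of its union.

Put $v=\sum_B\epsilon_B\sqrt{\pi(B)}\,v_B$, summed over this family with independent random signs. Then $\mathbb E|v|^2\le1$. For $k\in B$, flipping $\epsilon_B$ shows that $\mathbb P(|T_kv|\ge\eta)\ge1/2$. Therefore
$$\tfrac\eta2\pi(S^c)\le\mathbb E\sum_k\pi_k(1\wedge|T_kv|)\le\theta\,\mathbb E(1+|v|)\le2\theta.$$
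The set $S$ contains no bad set. So for every $|v|\le1$ and $t>0$,
$$\pi\{k\in S:|T_kv|\ge t\}\le1\wedge(\eta^2/t^2).$$
Integrating in $t$ gives the second bound. ∎

Fix $p\ge1$. Let $A=(A_k)$ be a family in $\mathfrak H^{\otimes m}$, not necessarily symmetric, with $m\le q$. A *test for $A$* consists of disjoint nonempty sets of slots $P_1,\dots,P_d\subset\{1,\dots,m\}$, with $d\ge1$, and tensors $h_i$ on $P_i$ with $|h_i|^2\le p$. Brackets denote contraction in the relevant slots. Put
$$\theta(A)=\sup_{\text{tests}}\sum_k\pi_k\big(1\wedge|A_k[h_1\otimes\dots\otimes h_d]|\big),\qquad \|A\|^2=\sum_k\pi_k|A_k|^2.$$
Let $A[X]$ be the family obtained by contracting slot $m$ with $X$.

**Lemma 8.** *If $m\ge2$, then $\mathbb E\,\theta(A[X])\le C(1+\|A\|)\,\theta(A)^{1/3}$.*

*Proof.* We may assume $\theta=\theta(A)>0$. Set $\sigma=\theta^{1/3}$ and $\eta=\theta^{2/3}$; both are at most 1.

There are boundedly many choices of slots, so we fix $P_1,\dots,P_d\subset\{1,\dots,m-1\}$. Let $K$ be the tensor space on the remaining slots of $\{1,\dots,m-1\}$, with $K=\mathbb R$ if there are none. By separability it suffices to bound
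$$\mathbb E\sum_k\pi_k(1\wedge|A_k[h\otimes X]|)$$
for every measurable, finite-valued choice of a test $h=h(X)$. For $U\subset\{1,\dots,d\}$ write $h_U=\bigotimes_{i\in U}h_i$.

*Step 1: removing a small set of indices.* For each value of $h$ there is a set $S=S(h)$ with $\pi(S^c)\le C\theta/\eta$ such that
$$|A_k[h_U]|\le\eta\qquad(k\in S,\ U\ne\emptyset),\tag{5}$$
$$\sup_{|v|\le1}\sum_{k\in S}\pi_k|A_k[h_U\otimes v]|\le\frac{2\eta}{\sqrt p}\qquad(\text{all }U).\tag{6}$$
In (6), $v$ is a tensor on the slots $\{m\}\cup\bigcup_{i\notin U}P_i$. Indeed, $h_U$ is a test for $A$, so Markov's inequality gives (5). The tensor $h_U\otimes\sqrt p\,v$ is also a test for $A$, so Lemma 7 gives (6). We intersect the resulting sets.

Choose $y_k=y_k(X)\in K$ with $|y_k|\le1$, with $y_k=0$ off $S$, and with $\langle y_k,A_k[h\otimes X]\rangle=|A_k[h\otimes X]|$ on $S$.

*Step 2: smoothing the test.* Let $Z_i$ be independent standard Gaussian tensors on $P_i$, independent of $X$. Put
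$$Y_i=h_i+\sigma Z_i,\qquad Y=Y_1\otimes\dots\otimes Y_d,\qquad b=\sum_k\pi_kA_k[Y\otimes y_k]\in\mathfrak H.$$
Since $\mathbb E[Y|X]=h$,
$$\mathbb E\sum_{k\in S}\pi_k|A_k[h\otimes X]|=\mathbb E\langle b,X\rangle.\tag{7}$$
For any tensor $T$ depending only on $X$, expanding $Y$ into orthogonal terms gives
$$\mathbb E\big[|T[Y]|^2\,\big|\,X\big]=\sum_U\sigma^{2(d-|U|)}|T[h_U]|^2.$$
Apply this to $T=\sum_k\pi_kA_k[y_k]$ using (6), and to $T=A_k$ using (5). We obtain
$$\mathbb E|b|^2\le\frac{C\eta^2}p,\qquad \mathbb E\sum_{k\in S}\pi_k|A_k[Y]|^2\le\sigma^2\|A\|^2+C\eta^2.\tag{8}$$

*Step 3: making the Gaussian vector independent of the test.* Write $\mathbf Y=(Y_1,\dots,Y_d)$ and $\mathbf Z=(Z_1,\dots,Z_d)$. The mutual information of $X$ and $\mathbf Y$ satisfies
$$\mathbb E\operatorname{Ent}\big(\mathrm{Law}(X|\mathbf Y)\,\big|\,\gamma\big)\le\mathbb E\operatorname{Ent}\big(\mathrm{Law}(\mathbf Y|X)\,\big|\,\mathrm{Law}(\sigma\mathbf Z)\big)\le\frac{dp}{2\sigma^2}.$$
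Apply (F2) conditionally on $\mathbf Y$. On an enlarged space we get a standard Gaussian vector $X'$, independent of $\mathbf Y$, with $\mathbb E|X-X'|^2\le dp/\sigma^2$. By (8),
$$\mathbb E\langle b,X-X'\rangle\le C\eta/\sigma.$$

Let $\zeta_k=|A_k[Y\otimes X']|/|A_k[Y]|$, with $0/0=0$. Independence of $X'$ and $\mathbf Y$ gives $\mathbb E\zeta_k^2\le1$. By Cauchy–Schwarz and (8),
$$\mathbb E\langle b,X'\rangle\le\mathbb E\sum_{k\in S}\pi_k|A_k[Y]|\,\zeta_k\le\sigma\|A\|+C\eta.$$
We add these two bounds, use (7), and account for $S^c$. The total is at most $C(\theta/\eta+\eta/\sigma+\sigma\|A\|)$, which is the claim. ∎

*Proof of Proposition 5.* Define
$$\omega_p(x)=\sup_{|u|^2\le p}\sum_k\pi_k\big(1\wedge|G_k(x+u)-G_k(x)|\big).$$
We first show that
$$\mathbb E\,\omega_p(X)\le C\,\Theta(p)^{3^{-q}}.\tag{9}$$

Write $G_k=\sum_{m=0}^qI_m(g_{k,m})$ with symmetric kernels. Taylor's formula gives
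$$G_k(x+u)-G_k(x)=\sum_{m=1}^q\sum_{r=1}^m\binom mrI_{m-r}\big(g_{k,m}[u^{\otimes r}]\big)(x).\tag{10}$$
Fix $m$ and $r$, and put $s=m-r$ and $A=(g_{k,m})_k$. Orthogonality of the chaoses gives $\|A\|\le1$ and $\theta(A)\le\Theta(p)$.

Let $A^{(i)}$ be obtained by contracting $i$ slots of $A$ with independent standard Gaussian vectors $X_1,\dots,X_i$. Then $\mathbb E\|A^{(i)}\|^2\le1$. For $i<s$, Lemma 8, Cauchy–Schwarz and Jensen's inequality give
$$\mathbb E\theta(A^{(i+1)})\le C\big(\mathbb E\theta(A^{(i)})\big)^{1/3}.$$
Thus $\mathbb E\theta(A^{(s)})\le C\Theta(p)^{3^{-q}}$.

For $s\ge1$, realize $X$ as $s^{-1/2}(X_1+\dots+X_s)$. For symmetric $g$ we have the standard decoupling identity
$$I_s(g)(X)=s^{s/2}\,\mathbb E\big[g[X_1\otimes\dots\otimes X_s]\,\big|\,X\big].$$
Conditionally on $X$, the variable inside the expectation is a Gaussian polynomial of degree at most $s$. By (F1), every such polynomial $F$ satisfies $1\wedge|\mathbb EF|\le C\,\mathbb E(1\wedge|F|)$. Hence
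$$\sup_{|u|^2\le p}\sum_k\pi_k\Big(1\wedge\big|I_s(g_{k,m}[u^{\otimes r}])(X)\big|\Big)\le C\,\mathbb E[\theta(A^{(s)})\,|\,X].$$
For $s=0$ this inequality is immediate. Taking expectations and summing the terms of (10) proves (9).

Now choose $a\ge4$ such that $8e^{-ap/4}\le\frac\varepsilon3e^{-p}$ for all $p\ge1$. By (3) and (9), if $\delta$ is small enough then $\mathbb P(\omega_{ap}(X)>\varepsilon/3)\le1/4$.

Let $F=Lf$, viewed as a function on $\mathbb R^N$, and let $m_F$ be a median. The set
$$B=\{\omega_{ap}\le\varepsilon/3,\ F\le m_F\}$$
has measure at least $1/4$. At distance less than $\sqrt{ap}$ from $B$ we have $F\le m_F+\varepsilon/3$. Apply (F2), and argue in the same way for the lower tail. This gives
$$\mathbb P(|F-m_F|>\varepsilon/3)\le8e^{-ap/4}\le\tfrac\varepsilon3e^{-p}.$$
Since $0\le F\le1$, it follows that $|\mathbb EF-m_F|\le2\varepsilon/3$. The proposition follows. ∎

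## 4. Proof of Proposition 6

We perturb $X$ by a small random shift $tu$. Hypothesis (4) forces a second moment to be almost constant for small $t$. That moment is a polynomial in $t$, so it stays bounded for large $t$, which makes the derivatives of the $G_k$ small.

Let $\tau\in(0,1)$ be small, and put
$$\ell=4q+4,\qquad\varepsilon=\tau^\ell,\qquad\mathcal M=\{\tau^{-1},2\tau^{-1},\tau^{-2}\},\qquad\mathcal T=\{0,\tau,\dots,2q\tau\}.$$
We show that (4) implies $\Theta(p)\le C\tau$. It then suffices to take $\tau\le\delta/C$.

*Step 1: the shift.* Fix a $p$-test $h=h_1\otimes\dots\otimes h_d$ of total order $r$, and put $m=r-d$. Realize
$$X=(m+1)^{-1/2}(\xi_0+\dots+\xi_m)$$
with independent standard Gaussian vectors $\xi_j$. Split $\xi_1,\dots,\xi_m$ into $d$ groups of sizes $r_i-1$. Let $u_i\in\mathfrak H$ be the contraction of $h_i$ with the vectors of the $i$th group. Then $\mathbb E|u_i|^2=|h_i|^2\le p$.

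Fix signs $\epsilon_i=\pm1$, and set $u=\sum_i\epsilon_iu_i$ and $X_t=X+tu$. Thus $X_t$ is obtained by shifting $\xi_0$ by $v=t\sqrt{m+1}\,u$, which is independent of $\xi_0$.

Put $\Lambda=\langle\xi_0,v\rangle+|v|^2/2$. The Cameron–Martin formula gives $\mathbb E[\mathbf 1_E(X_t)e^{-\Lambda}]=\gamma(E)$. For $t\in\mathcal T$, the polynomial $\Lambda$ satisfies $\|\Lambda\|_1\le C\tau p$. So (F1) and Markov's inequality give $\mathbb P(\Lambda>p)\le C\tau^\ell$. Consequently
$$\mathbb P(X_t\in E)\le e^p\gamma(E)+C\varepsilon.$$
Let $L^t=\sum_k\pi_k\delta_{G_k(X_t)}$. For each $f$ satisfying (4), we conclude that
$$\mathbb P(|L^tf-\mathbb ELf|\ge\varepsilon)\le C\varepsilon\qquad(t\in\mathcal T).\tag{11}$$

*Step 2: an almost constant second moment.* We find a deterministic set $S$ with $\pi(S^c)\le C\varepsilon$ such that $\Pi(t)=\sum_{k\in S}\pi_k\mathbb EG_k(X_t)^2$ satisfies
$$|\Pi(t)-\Pi(0)|\le C\tau^{4q}\qquad(t\in\mathcal T).\tag{12}$$
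Each $G_k(X_t)$ is a polynomial of degree at most $q^2$ in the $\xi_j$, so (F1) applies to it.

Suppose first that (4) holds for $f(x)=x^2$. For small $\tau$, (11) and the second inequality of (F1) force $\|L^tf-\mathbb ELf\|_2\le2\varepsilon$. Thus (12) holds with $S$ the whole index set.

Suppose instead that (4) holds for $f_M$, $M\in\mathcal M$. Then (11) gives
$$|\mathbb EL^tf_M-\mathbb ELf_M|\le CM^2\varepsilon\qquad(t\in\mathcal T,\ M\in\mathcal M).\tag{13}$$
Let $S$ be the set of $k$ such that $\|G_k(X_t)\|_2\le4/\tau$ for all $t\in\mathcal T$. The function $\psi=\frac{\tau^2}3(f_{2/\tau}-f_{1/\tau})$ satisfies
$$\mathbf 1_{\{|x|\ge2/\tau\}}\le\psi(x)\le\mathbf 1_{\{|x|\ge1/\tau\}}.$$
By (F1), $\mathbb EL\psi\le C\tau^\ell$. Hence $\mathbb EL^t\psi\le C\varepsilon$ by (13). If $k\notin S$, then (F1) gives $\mathbb E\psi(G_k(X_t))\ge c$ for some $t\in\mathcal T$. Summing over $\mathcal T$ gives $\pi(S^c)\le C\varepsilon$.

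Now take $M=\tau^{-2}$. For $k\in S$ and $t\in\mathcal T$,
$$0\le\mathbb EG_k(X_t)^2-\mathbb Ef_M(G_k(X_t))\le M^{-\ell}\,\mathbb E|G_k(X_t)|^{\ell+2}\le C\tau^{\ell-2}.$$
Therefore
$$|\Pi(t)-\mathbb EL^tf_M|\le C\tau^{\ell-2}+M^2\pi(S^c)\le C\tau^{\ell-4}.$$
Together with (13), this proves (12).

*Step 3: extrapolation.* The polynomial $\Pi$ has degree at most $2q$, and $\Pi(0)\le1$. The Lagrange basis polynomials of the grid $\mathcal T$ are bounded by $C\tau^{-4q}$ on $[-1/\tau,1/\tau]$. So (12) gives $\Pi\le C$ on that interval.

Equivalently, the polynomial $t\mapsto(G_k(X+tu))_{k\in S}$, with values in $L^2(\pi\otimes\mathbb P)$, is bounded by $C$ on $[-1/\tau,1/\tau]$. Its coefficient of $t^d$ therefore has norm at most $C\tau^d\le C\tau$. That coefficient is $(D^dG_k(X)[u^{\otimes d}]/d!)_{k\in S}$. Hence
$$\sum_k\pi_k\big(1\wedge\|D^dG_k(X)[u^{\otimes d}]\|_2\big)\le C\tau.$$
This holds for all $2^d$ choices of signs. Polarization gives
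$$\sum_k\pi_k\big(1\wedge\|D^dG_k(X)[u_1\otimes\dots\otimes u_d]\|_2\big)\le C\tau.\tag{14}$$

*Step 4: recovering the test.* The tensor $u_1\otimes\dots\otimes u_d$ is multilinear in $\xi_1,\dots,\xi_m$. Integrating by parts once in each of these vectors gives
$$\mathbb E\big[D^dG_k(X)[u_1\otimes\dots\otimes u_d]\,\big|\,\xi_0\big]=(m+1)^{-m/2}\,\mathbb E[D_hG_k(X)\,|\,\xi_0].$$
Conditioning on $\xi_0$ maps $I_j(g)(X)$ to $(m+1)^{-j/2}I_j(g)(\xi_0)$. So the right side has $L^2$ norm at least $c\|D_hG_k\|_2$. Conditional expectation is a contraction, and $h$ was arbitrary. Thus (14) gives $\Theta(p)\le C\tau$. ∎

## 5. Proof of Theorem 1

We first restate the propositions. Given $\varepsilon$, Proposition 5 provides $\delta$ such that, for all 1-Lipschitz $f:\mathbb R\to[0,1]$,
$$\mathbb P(|\bar Lf|>\varepsilon)\le e^{1-\kappa(\delta)}.\tag{15}$$
Given $\delta$, Proposition 6 with $p=1+\kappa(\delta)$ provides $\varepsilon$ and $\mathcal M$ such that
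$$\varepsilon e^{-1-\kappa(\delta)}\le\min\Big\{\max_{M\in\mathcal M}\mathbb P(|\bar Lf_M|\ge\varepsilon),\ \mathbb P(|Q-\mathbb EQ|\ge\varepsilon)\Big\}.\tag{16}$$
(This is trivial if $\kappa(\delta)=\infty$.)

Since $\mathbb EL_n\Rightarrow\mu$, (15) gives (a)⇒(b) and (16) gives (c)⇒(a). The implications (b)⇒(c) and (d)⇒(e) are trivial.

For a finite interval $J$, put $W_J=\sum_{k\in J}w_k$. Define $L_J,\Theta_J,\kappa_J$ using the weights $w_k/W_J$, $k\in J$.

**A block form of (a).** We claim that (a) is equivalent to
$$\sum_je^{-\kappa_{B_j}(\delta)}<\infty\quad\text{for every }\delta>0.\tag{17}$$
The map $J\mapsto W_J\Theta_J(p)$ is increasing and subadditive. For large $j$ and $n\in B_j$, it follows that
$$\kappa_{n_j}(\delta/3)\le\kappa_n(\delta)\le\kappa_{n_{j-1}}(3\delta).$$
Also $\sum_{n\in B_j}w_n/W_n\to\log2$. So (a) is equivalent to $\sum_je^{-\kappa_{n_j}(\delta)}<\infty$ for all $\delta>0$.

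This condition implies (17), because $\Theta_{B_j}\le3\Theta_{n_j}$ for large $j$. Conversely, choose $l\ge1$ with $2^{-l}<\delta$. For large $j$ we have $\Theta_{n_j}\le\delta+\max_{j-l<i\le j}\Theta_{B_i}$, and so
$$e^{-\kappa_{n_j}(2\delta)}\le\sum_{j-l<i\le j}e^{-\kappa_{B_i}(\delta)}.$$
This proves the claim.

**(a)⇒(d).** Fix an integer $K$ and a 1-Lipschitz $f:\mathbb R\to[0,1]$. Since $w_n/W_n\to0$, for large $j$ we can split $B_j$ into intervals $J_{j,1},\dots,J_{j,K}$ whose weights are asymptotic to $W_{B_j}/K$. Then $\Theta_{J_{j,i}}\le2K\Theta_{B_j}$ for large $j$.

By (15) and (17), $\sum_{j,i}\mathbb P(|\bar L_{J_{j,i}}f|>\varepsilon)<\infty$ for every $\varepsilon>0$. These probabilities depend only on the block laws. So for any sequence with those block laws, the Borel–Cantelli lemma gives $\max_i|\bar L_{J_{j,i}}f|\to0$ almost surely.

For large $n$, the interval $[1,n]$ consists of a fixed initial segment, some complete intervals $J_{j,i}$, and a remainder of weight at most $2W_n/K$. Hence $\limsup_n|\bar L_nf|\le2/K$ almost surely. Let $K\to\infty$, and use a countable convergence-determining family of functions $f$.

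**(e)⇒(a).** We have
$$W_{B_j}\bar L_{B_j}=W_{n_j}\bar L_{n_j}-W_{n_{j-1}}\bar L_{n_{j-1}}.$$
So the ASLT implies
$$\bar L_{B_j}f\to0\quad\text{almost surely, for every bounded continuous }f.\tag{18}$$
For independent blocks, the second Borel–Cantelli lemma gives $\sum_j\mathbb P(|\bar L_{B_j}f_M|\ge\varepsilon)<\infty$ for all $M$ and $\varepsilon$. Now (16) yields (17). ∎

## 6. Proof of Theorem 2

From here on, constants may depend on the sequence.

**Part 1.** If $V_n\to0$, then (16) shows that $\kappa_n(\delta)\to\infty$ for every $\delta$. By (15), $L_n\Rightarrow\mu$ in probability.

Conversely, convergence in probability gives $\operatorname{Var}(L_nf_M)\to0$ for each $M$. By (F1), $\|Q_n-L_nf_M\|_2\le C/M^2$ uniformly in $n$. Hence $V_n\to0$.

**Part 2.** By (16), condition (1) implies (a). Since $Q_n\in\mathcal P_{2q}$, (F1) gives
$$\mathbb P(|Q_n-\mathbb EQ_n|>\varepsilon)\le C\exp\big(-c\,\varepsilon^{1/q}V_n^{-1/(2q)}\big).$$
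This proves the series condition. If $V_n=o((\log\log W_n)^{-2q})$, the right side is eventually at most $(\log W_n)^{-2}$, and the series with terms $w_n/(W_n\log^2W_n)$ converges.

**Part 3.** Take $w_k=1/k$ and $n_j=2^{2^j}$. Choose integers $i(j)\ge1$ with
$$b_j:=2^{-i(j)}\asymp(\log(j+1))^{-q/2}.$$
Let $\xi_{k,i}$ be standard Gaussian variables that are independent apart from one identification: for each $j$, all the $\xi_{k,i(j)}$ with $k\in B_j$ equal a single variable $\eta_j=X(e_j)$. Define
$$G_k=\sum_{i\ge1}2^{-i}H_q(\xi_{k,i}).$$
These variables lie in the $q$th chaos, are identically distributed, and have independent blocks.

For $k\in B_j$, write $G_k=Z_k+b_jH_q(\eta_j)$. The $Z_k$ are centered, and all the $Z_k$ and $\eta_j$ are mutually independent. So for distinct $k,l\in B_j$,
$$\operatorname{Cov}(G_k^2,G_l^2)=b_j^4\operatorname{Var}\big(H_q(\eta_j)^2\big).$$
For $n\in B_j$ this gives
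$$V_n\le\frac C{\log^2n}+C\sum_{i\le j}4^{i-j}b_i^4=O\big((\log j)^{-2q}\big)=O\big((\log\log\log n)^{-2q}\big).$$

For $j\ge2$, the tensor $h=(\sqrt{\log j}\,e_j)^{\otimes q}$ is a $(\log j)$-test. It satisfies $D_hG_k=q!\,b_j(\log j)^{q/2}\ge c$ for all $k\in B_j$, with some $c\in(0,1)$. Hence $\kappa_{B_j}(c/2)\le\log j$, and (17) fails. The blocks are independent, so Theorem 1 shows that the ASLT fails. ∎

**Remark.** Take all the $\eta_j$ in this example equal to one variable $\eta$. The block laws do not change. However, $G_k-Z_k\to0$ almost surely, and $(Z_k)$ satisfies the ASLT by Part 2. So the ASLT now holds.

## 7. Proof of Theorem 3

Take the kernels symmetric. The formula of Nourdin and Rosiński [NR] reads
$$\Gamma_{kl}=\sum_{r=1}^q\Big[q!^2\binom qr^2|g_k\otimes_rg_l|^2+r!^2\binom qr^4(2q-2r)!\,|g_k\tilde\otimes_rg_l|^2\Big].$$
It implies
$$\max_{1\le r\le q}|g_k\otimes_rg_l|^2\le\Gamma_{kl}\le C\max_{1\le r\le q}|g_k\otimes_rg_l|^2.\tag{19}$$

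**Part 1.** Define $T_{k,r}:\mathfrak H^{\otimes r}\to\mathfrak H^{\otimes(q-r)}$ by $T_{k,r}v=g_k[v]$, and put $R_{k,r}=(T_{k,r}^*T_{k,r})^{1/2}$. We claim that every test satisfies
$$|g_k[h]|\le\prod_{i=1}^d|R_{k,r_i}^{1/d}h_i|.\tag{20}$$

For $\epsilon>0$ and $z\in\mathbb C^d$, let $N(z)$ be the norm, on the complexified spaces, of the multilinear map
$$(v_1,\dots,v_d)\mapsto g_k\Big[\bigotimes_i(R_{k,r_i}+\epsilon)^{-z_i}v_i\Big].$$
Imaginary powers are unitary, so $N(z)=N(\operatorname{Re}z)$. By the three lines theorem, $\log N$ is convex on $\mathbb R^d$. At each coordinate vector we have $N\le1$, because
$$|g_k[v_1\otimes\dots\otimes v_d]|\le|R_{k,r_i}v_i|\prod_{j\ne i}|v_j|.$$
Thus $N(1/d,\dots,1/d)\le1$. Letting $\epsilon\to0$ proves (20).

Polar decomposition and (19) give
$$\|R_{k,r}R_{l,r}\|_{\rm op}=\|T_{k,r}T_{l,r}^*\|_{\rm op}\le|g_k\otimes_rg_l|\le1\wedge\Gamma_{kl}^{1/2}.$$
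Cordes' inequality [C] states that $\|A^sB^s\|_{\rm op}\le\|AB\|_{\rm op}^s$ for positive operators and $0<s\le1$. Since $d\le q$, it yields $\|R_{k,r}^{1/d}R_{l,r}^{1/d}\|_{\rm op}\le\Gamma_{kl}^{1/(2q)}$.

Put $\pi_k=w_k/W_n$ for $k\le n$. The operator $\sum_k\pi_kR_{k,r}^{2/d}$ has the same norm as the block operator with entries $\sqrt{\pi_k\pi_l}\,R_{k,r}^{1/d}R_{l,r}^{1/d}$. By Schur's test, this norm is at most $\lambda_n$.

Now (20) and the arithmetic–geometric mean inequality give $\sum_k\pi_k|g_k[h]|^{2/d}\le p\lambda_n$ for every $p$-test. Since $1\wedge x\le x^{1/d}$, Cauchy–Schwarz gives
$$\Theta_n(p)\le q!\sqrt{p\lambda_n}.$$
Therefore $\kappa_n(\delta)\ge\delta^2/(q!^2\lambda_n)$, and (a) follows.

**Part 2.** Only necessity remains, so assume the ASLT. Fix $\varepsilon>0$ and a bounded $C^1$ function $f$ with bounded derivative. Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $[-\varepsilon/2,\varepsilon/2]$ and equals 1 outside $(-\varepsilon,\varepsilon)$. Put $U_j=\chi(\bar L_{B_j}f)$. By (18), $\sum_jU_j<\infty$ almost surely.

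Let $X^t=tX+\sqrt{1-t^2}\,\tilde X$, where $\tilde X$ is an independent copy of $X$. The Gaussian covariance formula is
$$\operatorname{Cov}(U_i,U_j)=\int_0^1\mathbb E\langle DU_i(X),DU_j(X^t)\rangle\,dt.$$
By the product formula for $(X,\tilde X)$, the variable $\langle DG_k(X),DG_l(X^t)\rangle$ is a sum of multiple integrals. Before symmetrization, their kernels are bounded multiples of isometric images of $g_k\otimes_rg_l$, $1\le r\le q$. By (19), this variable has $L^2$ norm at most $C\Gamma_{kl}^{1/2}$. The chain rule now gives $|\operatorname{Cov}(U_i,U_j)|\le C_{f,\varepsilon}\,s_{ij}$.

Along a residue class modulo $m$, the partial sums $\Sigma$ of the $U_j$ therefore satisfy $\operatorname{Var}\Sigma\le\mathbb E\Sigma+O(1)$. If their means diverged, Chebyshev's inequality would give $\Sigma\to\infty$ in probability, a contradiction. Hence
$$\sum_j\mathbb P(|\bar L_{B_j}f|\ge\varepsilon)\le\sum_j\mathbb EU_j<\infty.$$
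Uniform approximation extends this summability to $f=f_M$. Then (16) gives (17). ∎

## 8. Proof of Corollary 4

Convergence in law to the Hermite distribution is the theorem of Dobrushin and Major [DM]. Karamata's theorem gives
$$\sum_{|i|\le n}\rho(i)^s\asymp n\rho(n)^s\quad(0\le s\le q),\qquad\sigma_n^2\asymp n^2\rho(n)^q.$$
For $k\le l$ and $1\le r\le q$,
$$|g_k\otimes_rg_l|^2=\frac1{\sigma_k^2\sigma_l^2}\sum_{i,i'\le k}\ \sum_{j,j'\le l}\rho(i-j)^r\rho(j-j')^{q-r}\rho(j'-i')^r\rho(i-i')^{q-r}.$$
Sum over $j$ by Hölder's inequality, then over $j'$, and then over $i,i'$. The fourfold sum is at most $C\,l\rho(l)^q\cdot l\rho(l)^r\cdot k^2\rho(k)^{q-r}$. By (19) and Potter's bound,
$$\Gamma_{kl}\le C\max_{1\le r\le q}\big(\rho(l)/\rho(k)\big)^r\le C(k/l)^{a/2}.\tag{21}$$
It follows that $\lambda_n\le C\max_{l\le n}lw_l/W_n$. Under (2), we get $\lambda_n=o(1/\log\log W_n)$, and Theorem 3(1) gives the ASLT.

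For the specified weights, comparison with an integral gives
$$W_n\sim nw_n(\log\log n)^\beta,\qquad\log\log W_n\sim\log\log n.$$
So (2) holds for $\beta>1$.

Now let $\beta=1$. Uniformly for $n\in B_j$ we have $\log\log n\sim\log j$, and so $w_n/W_n\sim1/(n\log j)$. Summing over $B_j$ gives
$$\log(n_j/n_{j-1})\sim(\log2)\log j.$$
In particular, $n_j/n_{j-1}\ge\sqrt j$ for large $j$. By (21), if $m$ is large enough then $s_{ij}\le Cj^{-3}$ for $i\le j-m$. Thus Theorem 3(2) applies, and it remains to show that (a) fails.

Put $v_j=\sum_{l\in B_j}g_l/l$. By (19) and (21),
$$|v_j|^2\le C\sum_{l\in B_j}\frac1l\le C\log j.$$
Positivity of $\rho$ gives $q!\langle g_k,g_l\rangle\ge\sigma_k/\sigma_l>0$ for $k\le l$, and this lower bound is at least $c$ when $l\le2k$. For large $j$ and $k\in B_j$, the block $B_j$ contains the integers of $[k,2k]$ or those of $[k/2,k]$. Hence $\langle g_k,v_j\rangle\ge c$ for all $k\in B_j$.

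A fixed multiple of $v_j$ is a $(\log j)$-test with one factor. Therefore $\Theta_{B_j}(\log j)\ge c'>0$, and $\kappa_{B_j}(c'/2)\le\log j$ for large $j$. So (17) fails, and so does the ASLT. ∎
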